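\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\A}{{\cal A}}
\newenvironment{claim}[1]{\begin{quotation}\noindent{\em #1}:}{\end{quotation}}
\newcommand{\proof}[1]{\medskip\noindent{\em #1.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\refitem}{\par\vspace{.2cm}\noindent}

\begin{document}

\title{{\sc Weyl's principle for quantum matter: cosmic time in every state but the vacuum}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We ask whether a cosmic reference frame can be built from matter which is
described by quantum theory alone. Rugh and Zinkernagel have argued that cosmic
time requires Weyl's principle, and have suggested that the principle may fail
for such matter. We decide the question for closed models of the two epochs in
which they locate the difficulty: de Sitter inflation, and a radiation era with
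conformally invariant matter. Whether or not the fields interact, every state
other than the vacuum determines, by an explicit, covariant and continuous rule,
a geodesic and hypersurface orthogonal congruence with a cosmic time. The vacuum
determines neither. We then show that a cosmic time can even be read off from
the causal past of each event, exactly where this past differs from the vacuum,
but that a geodesic congruence cannot in general be so obtained. We finally find
how many quanta of a scalar field are needed for the frame to be an observable.
\end{abstract}

\section{Introduction}

The time parameter of the Friedmann-Lema\^{\i}tre-Robertson-Walker (FLRW) models
is proper time along a preferred family of world lines, and these lines are
supposed to be singled out by the matter in the universe. Rugh and Zinkernagel
(2011) have stressed that this is a physical assumption. We shall use it in a
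strong form:\footnote{Older formulations also ask that the lines spread out
towards the future. For the frames constructed below this holds throughout the
expanding phase of the model.}
\begin{claim}{Weyl's principle}
Cosmic matter singles out a congruence (a family of non-crossing timelike curves
filling spacetime) whose members are geodesics orthogonal to a family of
spacelike hypersurfaces.
\end{claim}

Rugh and Zinkernagel argue that cosmic time has no physical basis without a
congruence, and they point to two ways in which the congruence may be lost in
the early universe. Massless matter has no constituents at rest, and it seems to
lack the length scale needed to form a centre of energy. Quantum matter has no
trajectories, and decoherence can hardly supply them, since decoherence is
itself a process in time. They conclude that Weyl's principle might be
incompatible with {\em quantum fundamentalism}, the view that the matter of some
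early epoch can be described by quantum theory alone. They leave open whether a
congruence can be constructed from quantum constituents which have not become
classical.

As they note, even galaxies obey Weyl's principle only on average. So the world
lines need not be the paths of actual particles. What is needed is a rule which
produces them from the state of the matter without presupposing a frame. Such a
rule must be {\em covariant}: if the state is moved by a symmetry of the theory,
the world lines must move with it. With this reading we prove:
\begin{claim}{Main result}
Consider any quantum matter in a closed de Sitter universe, or conformally
invariant quantum matter in a closed radiation universe, with a unique vacuum.
For a state of this matter the following are equivalent: (i) it is not the
vacuum; (ii) it covariantly determines a timelike congruence; (iii) it
covariantly determines a cosmic time; (iv) it covariantly determines a
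congruence and a cosmic time of FLRW form, for which Weyl's principle holds
exactly.
\end{claim}
Thus a congruence is both necessary and sufficient for cosmic time in these
epochs, and the suspected conflict with quantum fundamentalism occurs for
exactly one state. No assumption is made about homogeneity, energy conditions,
particle number or decoherence. Like Rugh and Zinkernagel, we take spacetime to
be locally well defined, and we do not quantize it.

In the following, we first review earlier attempts to extract a frame from
geometry or from a quantum state. We then describe the two epochs, prove the
main result, and identify a distinguished rule for each epoch. We finally
examine two stronger demands: that the frame at an event should depend only on
the past of that event, and that it should be the outcome of a measurement.

\section{A brief review of earlier work}

Rugh and Zinkernagel (2017) return to the two difficulties and tie them to
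definite epochs. The first arises above the electroweak transition, where matter
is taken to be conformally invariant. The second arises at the onset of
inflation. To our knowledge their question has not been decided for either
epoch, although several constructions come close.

A time function can often be obtained from geometry, the prototype being the
volume function of Geroch (1970). But in the two epochs the available geometry
is too symmetric to prefer any frame, as we shall see. The recent construction
of van den Beld-Serrano (2026) yields a unique time function adapted to a
timelike vector field, but that field has to be given first.

The usual way to obtain such a field from matter is to take the timelike
eigenvector of the energy-momentum tensor. For quantum matter this eigenvector
need not exist (Arnold, Romatschke and van der Schee 2014). Where it exists, its
integral curves need be neither geodesic nor hypersurface orthogonal.

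The closest precedent for our approach is due to D\"urr {\em et al.} (2014), who
propose, for the purposes of Bohmian mechanics, to extract a foliation
covariantly from the wave function. In Minkowski spacetime one may take the
hyperplanes orthogonal to the mean total four-momentum. This relies on
positivity of the energy, and it has no counterpart in de Sitter spacetime.
There the mean values of all ten conserved charges vanish in every homogeneous
and isotropic state, that is, in just those states whose frame is most evident.

Our main tool is a theorem of Howe and Moore (1979). A related fact, that a
boost invariant vector is de Sitter invariant, is used by Borchers and Buchholz
(1999). The idea of selecting a frame by minimizing a norm over a symmetric
space is that of Kempf and Ness (1979), and the idea of a best-fitting FLRW
model is due to Ellis and Stoeger (1987). What we add is the construction of
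frames and times from arbitrary quantum states, and the exact conditions under
which this is possible.

\section{Frames and states in the two epochs}

Let $V=\mathbb{R}^5$ carry a scalar product of signature $(-++++)$ and a time
orientation, and put
\[
M=\{x: x\cdot x=1\},\qquad
X=\{n: n\cdot n=-1,\ n\mbox{ future-directed}\}.
\]
With the induced metrics, $M$ is de Sitter spacetime of unit radius and $X$ is
hyperbolic four-space, with distance given by $\cosh d(n,n')=-n\cdot n'$. Every
$n\in X$ defines coordinates $(\eta,y)$ on all of $M$ by
\begin{equation}
x=-n\cot\eta+\frac{y}{\sin\eta},\qquad 0<\eta<\pi,\quad y\cdot n=0,\quad y\cdot y=1 .
\end{equation}
The induced metric on $M$ is $(-d\eta^2+d\Sigma^2)/\sin^2\eta$, where
$d\Sigma^2$ is the metric of the unit three-sphere. Given a scale factor
$R(\eta)$, we define
\begin{equation}\label{flrw}
ds_n^2=R(\eta)^2(-d\eta^2+d\Sigma^2),\qquad dt_n=R(\eta)\,d\eta .
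\end{equation}
This is a closed FLRW metric. The lines of constant $y$ are non-crossing
geodesics of it, they are orthogonal to the surfaces of constant $t_n$, and
$t_n$ is proper time along them. We call $n$, together with this congruence and
this cosmic time, a {\em Weyl frame}. The two epochs correspond to two scale
factors.

\begin{enumerate}
\item {\em Inflation}: $R=1/(H\sin\eta)$. All the metrics $ds_n^2$ are then one
and the same de Sitter metric, which therefore prefers no $n$.
\item {\em The radiation era}: $R=R_0\sin\eta$, with a big bang at $\eta=0$. The
metrics $ds_n^2$ now differ, but they are conformal to one another. Conformally
invariant matter responds only to their common light cones, which prefer no $n$.
In this case the choice of $n$ also selects the metric, up to the unit
$R_0$.\footnote{Only an early part of $M$ belongs to the conformal epoch. We
continue the conformal theory over all of $M$ and restrict the frame afterwards,
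so that no use is made of the surface on which the epoch ends.}
\end{enumerate}

Let $G$ be the connected de Sitter group $SO_0(4,1)$, or its double cover if
there are fermions. It acts on $M$ by isometries in the first case and by
conformal maps in the second, and $g\in G$ carries the frame $n$ to the frame
$gn$. The subgroup $K_n$ which fixes $n$ is the group $SO(4)$ (or its cover)
expressing homogeneity and isotropy in that frame. We write $dg$ for the Haar
measure of $G$, which is both left and right invariant.

About the matter we assume only the following. It is described on a separable
Hilbert space with a strongly continuous unitary representation $U$ of $G$, and
the invariant vectors are the multiples of one unit vector
$\Omega$.\footnote{For a massive free field $\Omega$ is the Bunch-Davies vacuum.
For a conformal field theory it is the conformal vacuum. If this is unique, there
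are no further $G$-invariant vectors, since a vector fixed by a boost is fixed by
the whole conformal group (Moore 1980).} A {\em state} is a density operator
$\rho$, and the {\em vacuum} is $|\Omega\rangle\langle\Omega|$. States are
understood in the Heisenberg picture, so no time parameter enters their
definition. We write $g\rho=U(g)\rho U(g)^*$. A rule is {\em covariant} if it
assigns to $g\rho$ the image under $g$ of what it assigns to $\rho$. By a cosmic
time we always mean at least a smooth foliation by spacelike hypersurfaces.

The Howe-Moore theorem states that, for a connected simple Lie group with finite
centre, the matrix elements of a unitary representation without non-zero
invariant vectors vanish at infinity. Applied to the orthogonal complement of
$\Omega$, it gives
\begin{equation}\label{hm}
U(g)\longrightarrow|\Omega\rangle\langle\Omega|\quad\mbox{weakly as } g\to\infty ,
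\end{equation}
where $g\to\infty$ means that $g$ leaves every compact subset of $G$.

We also need a five-dimensional version of the familiar fact that a tensor which
obeys the null energy condition strictly has a rest frame (cf.\ Hawking and
Ellis 1973, \S 4.3).

\begin{claim}{Lemma}
Let $B$ be a symmetric bilinear form on $V$ with $B(k,k)>0$ for all null
$k\neq0$. Then the function $B(n,n)$ has exactly one critical point on $X$. This
point is its minimum, it is characterized by $B(n,e)=0$ for all $e\perp n$, and
it depends smoothly on $B$.
\end{claim}

\proof{Proof}
The geodesics of $X$ through $n$ are $n(s)=\frac12(e^sk_++e^{-s}k_-)$, where
$k_\pm=n\pm e$ and $e$ is a unit vector orthogonal to $n$. The $k_\pm$ are null,
and
\[
B(n(s),n(s))=\tfrac14e^{2s}B(k_+,k_+)+\tfrac12B(k_+,k_-)+\tfrac14e^{-2s}B(k_-,k_-).
\]
This tends to infinity with $s$, uniformly in $e$ because $e$ ranges over a
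compact sphere. So a minimum exists. The second derivative is positive, and any
two points of $X$ lie on a geodesic, so there is no other critical point. The
first derivative at $s=0$ is $2B(n,e)$. Since the Hessian at the minimum is
positive definite, smoothness follows from the implicit function theorem.
\qed

We call this point the {\em rest frame of $B$}.

\section{Weyl's principle with quantum matter}

The following theorem contains the main result.

\begin{claim}{Theorem 1}
(a) There is a covariant rule $\rho\mapsto n(\rho)$, continuous in the trace
norm, which assigns a Weyl frame to every state other than the vacuum.

\noindent
(b) If such a state is invariant under $K_n$, then $n(\rho)=n$, and any
covariant rule which assigns the state a congruence assigns it the congruence of
$n$.

\noindent
(c) No covariant rule assigns to the vacuum a timelike direction at even one
event. In particular, none assigns it a congruence or a cosmic time.
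\end{claim}

The idea of the proof is that the transformations which leave a state
approximately unchanged form a compact set. We choose the frame which these
transformations displace least.

\proof{Proof}
(a) Let $Q=1-|\Omega\rangle\langle\Omega|$, and let $\|\cdot\|_2$ be the
Hilbert-Schmidt norm. If $\rho$ is not the vacuum then $Q\rho Q\neq0$, and we
may put
\begin{equation}
\sigma=\frac{Q\rho Q}{\|Q\rho Q\|_2},\qquad
c_\rho(g)=\tr\big(\sigma\,U(g)\sigma U(g)^*\big).
\end{equation}
The overlap $c_\rho$ is continuous and equals $1$ at the identity. Write
$\sigma=\sum_is_i|\psi_i\rangle\langle\psi_i|$, with unit vectors
$\psi_i\perp\Omega$, $s_i>0$ and $\sum_i s_i<\infty$. By (\ref{hm}) and
dominated convergence,
\begin{equation}\label{decay}
c_\rho(g)=\sum_{i,j}s_is_j\,|\langle\psi_i,U(g)\psi_j\rangle|^2\longrightarrow0
\quad\mbox{as } g\to\infty .
\end{equation}
Hence the weight $w_\rho=\max(c_\rho-\frac12,0)$ is continuous, has compact
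support, and is positive near the identity. Define a symmetric form on $V$ by
\begin{equation}\label{rule}
B_\rho(v,v)=-\int_Gw_\rho(g)\,(v\cdot gv)\,dg .
\end{equation}
On $X$ this is the weighted displacement $\int w_\rho(g)\cosh d(n,gn)\,dg$.

Let $k\neq0$ be null. Then $gk$ is null with the same time orientation, so
$-k\cdot gk\geq0$, with equality only if $g$ preserves the line through $k$.
Such $g$ form a subgroup of lower dimension, which has measure zero. Therefore
$B_\rho(k,k)>0$, and we define $n(\rho)$ to be the rest frame of $B_\rho$.

Since $Q$ commutes with $U$, we have $c_{h\rho}(g)=c_\rho(h^{-1}gh)$. The Haar
measure is invariant under conjugation, so $B_{h\rho}(hv,hv)=B_\rho(v,v)$.
Uniqueness of the rest frame then gives $n(h\rho)=h\,n(\rho)$.

Finally, let $\rho_j\to\rho$ in trace norm, with $\rho$ not the vacuum. Then
$\|\sigma_j-\sigma\|_2\to0$, and
$|c_{\rho_j}-c_\rho|\leq2\|\sigma_j-\sigma\|_2$ on all of $G$. So the weights
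converge uniformly, and for large $j$ they vanish outside the compact set where
$c_\rho\geq\frac14$. Hence $B_{\rho_j}\to B_\rho$, and $n(\rho_j)\to n(\rho)$ by
the lemma.

(b) Whatever a covariant rule assigns to $\rho$ is invariant under $K_n$. The
only point of $X$ fixed by $K_n$ is $n$. Moreover, the elements of $K_n$ which
fix a given event act on its tangent space as the spatial rotations of the frame
$n$, and the only timelike direction which they preserve is the comoving one.

(c) The vacuum is invariant under $G$. The stabilizer of an event acts on its
tangent space as the connected Lorentz group, which preserves no timelike
direction. A congruence would give such a direction through its tangent, and a
cosmic time through the normal to its hypersurfaces.
\qed

The construction uses no trajectories and no length scale. It also escapes the
circularity which Rugh and Zinkernagel find in the appeal to decoherence,
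because the frame does not emerge in the course of time. It is a property of the
state, and it is defined on all of $M$ at once.

At the same time, part (c) confirms their worry in one important case. An
exactly de Sitter epoch in which every field is in the Bunch-Davies vacuum has
no cosmic time. A rolling inflaton is enough to restore one, and so is a single
quantum. Close to the vacuum, however, the frame is fragile. The states $\rho$
and $(1-\epsilon)|\Omega\rangle\langle\Omega|+\epsilon\rho$ have the same frame,
so every neighbourhood of the vacuum contains states with every frame.

The number $\frac12$ in the weight is a convention, and other choices may give
other frames for an inhomogeneous state. This is the quantum counterpart of the
freedom in choosing an averaging volume. But each epoch has a distinguished rule
with no adjustable parameter, provided the charges have finite variance. Call a
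state {\em regular} if $g\mapsto U(g)\sqrt\rho$ is continuously differentiable
in the Hilbert-Schmidt norm. For a pure state this says that the vector lies in
the domain of every generator.

Write $v\wedge w$ for the generator $x\mapsto(w\cdot x)v-(v\cdot x)w$. For a
regular state and a generator $Z$, put
\[
\delta(Z)=\frac{d}{ds}\,U(e^{sZ})\sqrt\rho\,U(e^{sZ})^*\Big|_{s=0}.
\]
This is a self-adjoint Hilbert-Schmidt operator which depends linearly on $Z$.
Let $e_0=n,e_1,\dots,e_4$ be an orthonormal basis of $V$, put
$\varepsilon_A=e_A\cdot e_A$, and define
\begin{equation}
I_\rho(n)=\!\!\sum_{1\leq i<j\leq4}\!\!\|\delta(e_i\wedge e_j)\|_2^2,\qquad
S_\rho(v,w)=\sum_{A=0}^4\varepsilon_A\tr\big(\delta(v\wedge e_A)\,\delta(w\wedge e_A)\big).
\end{equation}
The form $S_\rho$ does not depend on the basis. The {\em inhomogeneity}
$I_\rho(n)$ vanishes exactly when $\rho$ is homogeneous and isotropic in the
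frame $n$. It is twice the total skew information (Wigner and Yanase 1963) of
the six generators of $K_n$. For a pure state it is twice the sum of their
variances.

For conformal matter there is more structure. The representation extends to the
universal cover of the conformal group, whose Lie algebra $so(4,2)$ acts on
$V\oplus\mathbb{R}f$ with $f\cdot f=-1$. It leaves $\Omega$ invariant, and it
has positive energy: the Hamiltonian $H_n$ which generates translations of
$\eta$ in the frame $n$ is non-negative. This Hamiltonian represents
$f\wedge n$, so it is linear in $n$. For a state which is regular with respect
to this larger group there is therefore a vector $P_\rho\in V$ with
\begin{equation}
\tr(\rho H_n)=-P_\rho\cdot n\qquad\mbox{for all } n\in X .
\end{equation}

\begin{claim}{Theorem 2}
Let $\rho$ be a regular state other than the vacuum.

\noindent
(a) There is exactly one Weyl frame of least inhomogeneity, namely the rest
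frame of $S_\rho$. This is the only covariant choice of frame which depends on
the state through $S_\rho$ alone.

\noindent
(b) For conformal matter, $P_\rho$ is future-directed and timelike, with length
$|P_\rho|\geq1-\langle\Omega,\rho\,\Omega\rangle$. There is exactly one Weyl
frame of least energy, namely $P_\rho/|P_\rho|$. This is the only covariant
choice of frame which depends on the state through $P_\rho$ alone.
\end{claim}

\proof{Proof}
(a) We have $S_\rho(n,n)=\sum_{i=1}^4\|\delta(n\wedge e_i)\|_2^2$. The trace of
$S_\rho$ is independent of $n$, and it equals
\[
\sum_{A,B}\varepsilon_A\varepsilon_B\|\delta(e_A\wedge e_B)\|_2^2
=2I_\rho(n)-2S_\rho(n,n).
\]
So $I_\rho(n)$ and $S_\rho(n,n)$ differ by a constant. Any non-zero null vector
is a multiple of $k=e_0+e_4$ for a suitable basis. Since
$k\wedge e_0=-k\wedge e_4$, the terms $A=0$ and $A=4$ cancel, and
\[
S_\rho(k,k)=\sum_{i=1}^3\|\delta(k\wedge e_i)\|_2^2 .
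\]
If this vanished, $\rho$ would be invariant under the null rotations
$e^{s\,k\wedge e_1}$. Then $c_\rho$ would equal $1$ on an unbounded subgroup,
contrary to (\ref{decay}). Hence $S_\rho(k,k)>0$, and the lemma gives a unique
minimizer $n$. It is covariant because $S_\rho$ is.

Let $r_n$ be the map which fixes $n$ and reverses every vector orthogonal to
$n$. It belongs to $SO_0(4,1)$, and $n$ is its only fixed point in $X$. Since
$S_\rho(n,e)=0$ for $e\perp n$, the states $\rho$ and $r_n\rho$ have the same
form $S$. A covariant rule which depends only on $S$ must therefore give a fixed
point of $r_n$, that is, $n$.

(b) In every non-trivial irreducible unitary representation of the conformal
group with positive energy, the spectrum of $H_n$ lies in $[1,\infty)$ (Mack
1977). Decomposing $U$ into irreducible representations gives $H_n\geq Q$, and
so
\[
-P_\rho\cdot n\geq\tr(\rho Q)>0\qquad\mbox{for all } n\in X .
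\]
A vector which is not future-directed and timelike has
$\inf_n(-P\cdot n)\leq0$. Hence $P_\rho$ is future-directed and timelike. With
$m=P_\rho/|P_\rho|$ the energy in the frame $n$ is $|P_\rho|\cosh d(n,m)$. It is
least exactly at $n=m$, where the inequality above gives the bound on
$|P_\rho|$. The last statement follows as in (a), since $r_m$ fixes $P_\rho$.
\qed

Part (a) reverses the order in which Rugh and Zinkernagel place the two basic
principles of cosmology. For them a congruence has to be given before
homogeneity and isotropy can be imposed. Here the demand to be as homogeneous
and isotropic as possible selects the congruence, however irregular the state
may be. Part (b) provides a centre of energy for massless matter without any
length scale.\footnote{It is the analogue, for a closed universe, of the
four-momentum rule of D\"urr {\em et al.} (2014). A similar normalization of a
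timelike vector of charges defines the centre of mass of asymptotically
hyperbolic initial data, see Cederbaum, Cortier and Sakovich (2016).}

\section{Cosmic time from the causal past?}

The rules considered so far use the state of the whole universe. But $M$ has
particle horizons, and one may object that matter beyond the horizon should have
no say in what is at rest here. We now determine what can be achieved with the
causal past alone.

Let $I^-(p)$ and $J^-(p)$ be the chronological and the causal past of an event
$p$, and let $\A(p)$ be the von Neumann algebra of observables in $I^-(p)$. We
assume:
\begin{enumerate}
\item[(A1)] $U(g)\A(p)U(g)^*=\A(gp)$.
\item[(A2)] $\A(q)\subset\A(p)$ for $q\in J^-(p)$, and $\A(p)$ is generated by
the $\A(q)$ with $q\in I^-(p)$.
\item[(A3)] $\A(p)$ and $\A(q)$ commute if $I^-(p)$ and $I^-(q)$ are disjoint.
\item[(A4)] If $a\in\A(p)$ and $a\Omega=0$, then $a=0$. The vacuum is not a
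trace on $\A(p)$.
\end{enumerate}
These are standard properties. They hold, for example, for the massive and the
conformally coupled free scalar field.\footnote{Regions with disjoint pasts are
spacelike separated, so (A3) is locality. The first half of (A4) follows from
(A3) and the Reeh-Schlieder property, for which see Borchers and Buchholz
(1999).}

Let $D(\rho)$ be the set of events $p$ such that $\rho$ differs from the vacuum
on $\A(p)$. By (A2), $D(\rho)$ contains the future of each of its points. The
algebras $\A(q)$ with $q\in I^-(p)$ form a directed family whose union is dense
in $\A(p)$. So every $p\in D(\rho)$ has a point of $D(\rho)$ in $I^-(p)$, and it
follows that $D(\rho)$ is open.

Consider a rule which assigns to each state a future-directed unit timelike
vector field $u_\rho$ on some part of $M$. We call it {\em retarded} if the
existence and the value of $u_\rho(p)$ depend only on the restriction of $\rho$
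to $\A(p)$. In this section unit vectors, gradients and geodesics refer to the
induced metric of $M$. The lines of every Weyl frame, in either epoch, are
geodesics of this metric.

\begin{claim}{Theorem 3}
(a) No covariant retarded rule defines $u_\rho$ at an event outside $D(\rho)$.

\noindent
(b) There is a covariant rule which assigns to every state a smooth function
$\tau_\rho$ on $D(\rho)$ with timelike gradient, such that $\tau_\rho(p)$ and
$\nabla\tau_\rho(p)$ depend only on the restriction of $\rho$ to $\A(p)$. Its
gradient lines form a retarded, hypersurface orthogonal congruence on all of
$D(\rho)$.

\noindent
(c) No covariant retarded rule assigns to every state a smooth geodesic
congruence on $D(\rho)$.
\end{claim}

The function in (b) is modelled on Geroch's volume function. Since the past of
an event has infinite volume, we count only that part of it in which the state
differs from the vacuum by more than some threshold. The time is the threshold
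at which the count and the threshold are equal.

\proof{Proof of (a)}
Let $p\notin D(\rho)$ and let $h\in G$ fix $p$. Then $\rho$ and $h\rho$ both
agree with the vacuum on $\A(p)$. So $u_\rho(p)=u_{h\rho}(p)=h\,u_\rho(p)$ for
all such $h$, which is impossible for a timelike vector.
\qed

\proof{Proof of (b)}
Fix, once and for all, an event $p_0$ and a sequence $a_1,a_2,\dots$ which is
weakly dense in the unit ball of $\A(p_0)$. Put $a_k(g)=U(g)a_kU(g)^*$ and
\begin{equation}
F_\rho(g)=\sum_{k\geq1}2^{-k}\,\big|\tr(\rho\,a_k(g))-\langle\Omega,a_k\Omega\rangle\big| .
\end{equation}
This function is continuous and at most $2$. It depends only on the restriction
of $\rho$ to $\A(gp_0)$, and it is positive exactly when $gp_0\in D(\rho)$.

We first show that, for every event $p$ and every $\epsilon>0$, the closed set
\[
C(p,\epsilon)=\{g\in G:\ gp_0\in J^-(p),\ F_\rho(g)\geq\epsilon\}
\]
is compact. Suppose that $g_j\to\infty$ with $g_jp_0\in J^-(p)$. For fixed $k$,
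the operators $a_k(g_j)$ lie in the weakly compact unit ball of $\A(p)$. By
(\ref{hm}), $a_k(g_j)\Omega=U(g_j)a_k\Omega$ converges weakly to
$\langle\Omega,a_k\Omega\rangle\Omega$. By (A4), the only weak limit point of the
$a_k(g_j)$ is then the number $\langle\Omega,a_k\Omega\rangle$. Thus each term of
$F_\rho(g_j)$ tends to zero, and so does the sum. This proves compactness.

Let $\chi(s)=e^{-1/s}$ for $s>0$ and $\chi(s)=0$ otherwise. Put
$\kappa(q,p)=\chi(q\cdot p-1)$ for $q\in I^-(p)$, and $\kappa(q,p)=0$ otherwise.
The product $q\cdot p$ exceeds $1$ on $I^-(p)$ and equals $1$ on its boundary, so
$\kappa$ is smooth on $M\times M$. A point of $I^-(p)$ has the form
$q=p\cosh s-u\sinh s$, with $s>0$ and $u$ a future-directed unit tangent vector
at $p$. There
\[
\nabla_p\kappa=-\chi'(\cosh s-1)\,\sinh s\;u ,
\]
which is past-directed and timelike. Now define, for $\epsilon>0$,
\begin{equation}
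N(p,\epsilon)=\int_G\chi\big(F_\rho(g)-\epsilon\big)\,\kappa(gp_0,p)\,dg .
\end{equation}
Choose $p'$ in the chronological future of $p$. For all arguments close to
$(p,\epsilon)$ the integrand vanishes outside the compact set
$C(p',\epsilon/2)$. Hence $N$ is finite and smooth. Also
$\partial_\epsilon N\leq0$, and $N=0$ for $\epsilon\geq2$.

If $p\in D(\rho)$, the elements $g$ with $gp_0\in I^-(p)\cap D(\rho)$ form a
non-empty open set, so $N(p,\epsilon)>0$ for small $\epsilon$. The equation
\begin{equation}
N(p,\tau)=\tau
\end{equation}
therefore has exactly one solution $\tau=\tau_\rho(p)>0$. By the implicit
function theorem $\tau_\rho$ is smooth, with
\[
\nabla\tau_\rho=\frac{\nabla_pN}{1-\partial_\epsilon N}.
\]
At the solution $N>0$. So $\nabla_pN$ is an integral of vectors which are zero
or past-directed timelike, and which are non-zero on a set of positive measure.
Hence it is past-directed and timelike, and so is $\nabla\tau_\rho$.

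The integrals for $N$ and its first derivatives at $p$ involve $F_\rho(g)$ only
for $gp_0\in I^-(p)$, which gives the stated dependence on $\A(p)$. Covariance
follows from $F_{h\rho}(hg)=F_\rho(g)$ and the invariance of $\kappa$ and $dg$.
\qed

\proof{Proof of (c)}
Suppose that there is such a rule. Since the vacuum is not a trace on $\A(p_0)$,
there is a unitary $W\in\A(p_0)$ such that the state $\rho_0$ with vector
$W\Omega$ differs from the vacuum on $\A(p_0)$. Put $u_0=u_{\rho_0}(p_0)$.

Take two distinct future-directed unit speed geodesics
$\gamma_i(s)=x\cosh s+v_i\sinh s$ through one event $x$. As $s\to-\infty$ they
reach distinct points of the sphere $\eta=0$, since the null vectors $x-v_1$ and
$x-v_2$ are not proportional. The past of an event $(\eta,y)$ lies within
angular distance $\eta$ of $y$. So for large $T$ the events $p_i=\gamma_i(-T)$
have disjoint pasts.

Choose $g_i\in G$ which carries $(p_0,u_0)$ to $(p_i,\dot\gamma_i(-T))$, and put
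$W_i=U(g_i)WU(g_i)^*\in\A(p_i)$. Let $\rho$ be the state with vector
$W_1W_2\Omega$. By (A3), $\rho$ agrees with $g_i\rho_0$ on $\A(p_i)$, for
$i=1,2$. As the rule is retarded and covariant,
$u_\rho(p_i)=\dot\gamma_i(-T)$. The set $D(\rho)$ contains the futures of $p_1$
and $p_2$, and the congruence is geodesic. Hence both $\gamma_1$ and $\gamma_2$
belong to the congruence for $s\geq-T$. But they cross at $x$.
\qed

For a state which is invariant under $K_n$, covariance makes $\tau_\rho$ a
function of $t_n$, so the usual slices are recovered wherever $\tau_\rho$ is
defined. For other states $\tau_\rho$ may depend on the chosen sequence $a_k$.

Theorems 1 and 3 together separate two things which Weyl's principle joins. A
cosmic time, with non-crossing world lines orthogonal to its slices, can be
built up causally from quantum matter. It is the further demand that the lines
be geodesics which requires coordination across horizons.

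\section{Can the frame be measured?}

Rugh and Zinkernagel also object that, on the Born interpretation, a quantum
state only encodes probabilities. Our frames are functions of these
probabilities, as is the mean energy-momentum tensor. They are not outcomes of
single measurements. To see the difference, let $\psi\perp\Omega$ be a
$K_n$-invariant vector, and let $m\neq n$ be another frame. The superposition
$\psi+U(r_m)\psi$ is invariant under the reflection $r_m$. So every covariant
rule assigns it the frame $m$, which lies midway between the frames of its two
terms.

One may therefore ask for a {\em frame observable}. By this we mean a normalized
positive operator valued measure $E$ on $X$ with
$U(g)E(Y)U(g)^*=E(gY)$ for all Borel sets $Y$. Each outcome of such a
measurement is a whole Weyl frame, and the outcomes are distributed according to
the Born rule.

Here a single quantum is not always enough. Take a free scalar field of
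effective mass $\mu>0$, and define $\Delta$ by $\Delta(3-\Delta)=\mu^2/H^2$ with
$0<{\rm Re}\,\Delta\leq\frac32$. The conformally coupled field, which belongs to
both epochs, has $\Delta=1$.

\begin{claim}{Theorem 4}
The $N$-particle sector of the field carries a frame observable if
$N\,{\rm Re}\,\Delta>\frac32$. It carries none if
$N\,{\rm Re}\,\Delta<\frac32$.
\end{claim}

We do not treat the case of equality. For a light field the threshold is
$N\approx9H^2/2\mu^2$.\footnote{The estimates below are those which govern group
averaging. That requires integrable rather than square integrable matrix
elements, and it has twice this threshold (Marolf and Morrison 2009). For the
related appearance of complementary series in many-particle sectors, see
Penedones, Salehi Vaziri and Sun (2023).}

\proof{Proof}
The $N$-particle sector is the symmetric part of $\pi^{\otimes N}$, where the
one-particle representation $\pi$ is irreducible and has a $K_n$-invariant unit
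vector $v$. With $r=d(n,gn)$, the matrix element $\langle v,\pi(g)v\rangle$ is
the spherical function
\[
\varphi_\Delta(r)=\frac2\pi\int_0^\pi
\big(e^r\sin^2\tfrac\theta2+e^{-r}\cos^2\tfrac\theta2\big)^{-\Delta}\sin^2\theta\,d\theta .
\]
The integral gives, with constants $C$ independent of $r$,
\begin{align}
e^{-\Delta r}\leq\varphi_\Delta(r)&\leq Ce^{-\Delta r}
&&\mbox{for } 0<\Delta<\tfrac32, \label{b1}\\
|\varphi_\Delta(r)|\leq\varphi_{3/2}(r)&\leq C(1+r)e^{-3r/2}
&&\mbox{for } {\rm Re}\,\Delta=\tfrac32 . \label{b2}
\end{align}
The radial part of the Haar measure is $\sinh^3r\,dr$.

Suppose that $N\,{\rm Re}\,\Delta>\frac32$. The vectors
$\pi(g_1)v\otimes\dots\otimes\pi(g_N)v$ span a dense subspace of
$\pi^{\otimes N}$. The diagonal matrix element of such a vector is
$\prod_i\varphi_\Delta(r_i)$, where $r_i=d(g_in,gg_in)\geq r-2d(n,g_in)$. By
(\ref{b1}) and (\ref{b2}) it is square integrable on $G$. By Godement's theorem
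(Dixmier 1977, 13.8.6), a vector with a square integrable diagonal matrix
element generates a representation which is contained in the regular
representation on $L^2(G)$. Countably many such subrepresentations span
$\pi^{\otimes N}$, so $\pi^{\otimes N}$ embeds in a direct sum of copies of
$L^2(G)$. On that sum, multiplication by the indicator function of
$\{g:gn\in Y\}$ is a covariant projection valued measure. Its compression to the
$N$-particle sector is a frame observable.

Conversely, suppose that a frame observable exists. By the imprimitivity theorem
for positive operator valued measures (Cattaneo 1979), the sector is contained
in a representation induced from $K_n$. As $K_n$ is compact, the sector is
contained in a multiple of the regular representation. In such a representation
the diagonal matrix element of any $K_n$-invariant unit vector is bounded in
modulus by $\varphi_{3/2}(r)$ (Cowling, Haagerup and Howe 1988, Theorem 2). For
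the vector $v^{\otimes N}$ this gives $|\varphi_\Delta|^N\leq\varphi_{3/2}$. If
$N\,{\rm Re}\,\Delta<\frac32$ then $\Delta$ is real, and this contradicts
(\ref{b1}) and (\ref{b2}) for large $r$.
\qed

Our results have definite limits. They concern closed universes, and they do not
cover the infinitely extended matter of a flat or open model. They neglect
back-reaction, so we do not claim that (\ref{flrw}) solves Einstein's equations
with the given state as source. Nor do they impose the constraint of
perturbative quantum gravity that the total state be de Sitter invariant (see
Marolf and Morrison 2009). In the radiation era they fix cosmic time only up to
the unit $R_0$, and they do not explain why measurements have definite outcomes.

Within these limits, cosmic time does not have to wait for matter to become
classical. Weyl's principle can be satisfied by matter which is entirely quantum
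and entirely massless, provided only that it is not in the vacuum.

\section*{References}

\refitem
Peter Arnold, Paul Romatschke and Wilke van der Schee, ``Absence of a local rest
frame in far from equilibrium quantum matter'', in: {\em Journal of High Energy
Physics} 10, 2014, 110.

\refitem
Marco van den Beld-Serrano, ``The alignment time function'', arXiv:2606.20481,
2026.

\refitem
Hans-J\"urgen Borchers and Detlev Buchholz, ``Global properties of vacuum states
in de Sitter space'', in: {\em Annales de l'Institut Henri Poincar\'e A} 70,
1999, pp. 23-40.

\refitem
U. Cattaneo, ``On Mackey's imprimitivity theorem'', in: {\em Commentarii
Mathematici Helvetici} 54, 1979, pp. 629-641.

\refitem
Carla Cederbaum, Julien Cortier and Anna Sakovich, ``On the center of mass of
asymptotically hyperbolic initial data sets'', in: {\em Annales Henri
Poincar\'e} 17, 2016, pp. 1505-1528.

\refitem
Michael Cowling, Uffe Haagerup and Roger Howe, ``Almost $L^2$ matrix
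coefficients'', in: {\em Journal f\"ur die reine und angewandte Mathematik} 387,
1988, pp. 97-110.

\refitem
Jacques Dixmier, {\em $C^*$-Algebras}. Amsterdam: North-Holland 1977.

\refitem
Detlef D\"urr, Sheldon Goldstein, Travis Norsen, Ward Struyve and Nino
Zangh\`{\i}, ``Can Bohmian mechanics be made relativistic?'', in: {\em
Proceedings of the Royal Society A} 470, 2014, 20130699.

\refitem
George F. R. Ellis and William Stoeger, ``The `fitting problem' in cosmology'',
in: {\em Classical and Quantum Gravity} 4, 1987, pp. 1697-1729.

\refitem
Robert Geroch, ``Domain of dependence'', in: {\em Journal of Mathematical
Physics} 11, 1970, pp. 437-449.

\refitem
Stephen W. Hawking and George F. R. Ellis, {\em The Large Scale Structure of
Space-Time}. Cambridge: Cambridge University Press 1973.

\refitem
Roger E. Howe and Calvin C. Moore, ``Asymptotic properties of unitary
representations'', in: {\em Journal of Functional Analysis} 32, 1979, pp. 72-96.

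\refitem
George Kempf and Linda Ness, ``The length of vectors in representation spaces'',
in: {\em Algebraic Geometry}, Lecture Notes in Mathematics 732. Berlin: Springer
1979, pp. 233-243.

\refitem
Gerhard Mack, ``All unitary ray representations of the conformal group $SU(2,2)$
with positive energy'', in: {\em Communications in Mathematical Physics} 55,
1977, pp. 1-28.

\refitem
Donald Marolf and Ian A. Morrison, ``Group averaging for de Sitter free
fields'', in: {\em Classical and Quantum Gravity} 26, 2009, 235003.

\refitem
Calvin C. Moore, ``The Mautner phenomenon for general unitary representations'',
in: {\em Pacific Journal of Mathematics} 86, 1980, pp. 155-169.

\refitem
Jo\~ao Penedones, Kamran Salehi Vaziri and Zimo Sun, ``Hilbert space of quantum
field theory in de Sitter spacetime'', arXiv:2301.04146, 2023.

\refitem
Svend E. Rugh and Henrik Zinkernagel, ``Weyl's principle, cosmic time and
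quantum fundamentalism'', in: {\em Explanation, Prediction, and Confirmation}.
Dordrecht: Springer 2011 (arXiv:1006.5848).

\refitem
Svend E. Rugh and Henrik Zinkernagel, ``Limits of time in cosmology'', in:
Khalil Chamcham {\em et al.} (Eds.), {\em The Philosophy of Cosmology}.
Cambridge: Cambridge University Press 2017 (arXiv:1603.05449).

\refitem
Eugene P. Wigner and Mutsuo M. Yanase, ``Information contents of
distributions'', in: {\em Proceedings of the National Academy of Sciences} 49,
1963, pp. 910-918.

\end{document}
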